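\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\ii{\mathbf{i}}
\def\bt{\mathbf{t}}
\def\lieg{\mathfrak{g}}
\def\Res{\operatorname{Res}}

\begin{document}

\title[The wave function of a $D$-singularity]
{A short proof of the Cheng--Milanov equations for simple singularities of type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Milanov found three linear differential equations for the
wave function of the total descendant potential of a simple
singularity of type $D$. We give a short proof of their theorem,
starting from the definition of the principal Kac--Wakimoto hierarchy.
The passage to the 2-component BKP hierarchy rests on one
anticommutator of vertex operators, and the differential equations
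then follow by comparing leading terms. The proof uses no vertex
algebras, no fermionic Fock space and no Grassmannian. Of the Virasoro
and dilaton constraints it needs only the string equation.
\end{abstract}
\maketitle

\section{Introduction}

For a simple singularity of type $A$, the total descendant potential
solves a Gelfand--Dickey hierarchy and the string equation. By a
theorem of Kac and Schwarz \cite{KS}, its wave function therefore
solves a generalized Airy equation. In type $D_N$ the relevant
integrable system is the principal Kac--Wakimoto hierarchy \cite{KW}
(see \cite{GM,FGM,W}). Cheng and Milanov \cite{CM} discovered what
replaces the Airy equation in this case: a system of three equations in
two spatial variables. The purpose of this note is to give a simpler
proof of their theorem.

We keep the normalizations of \cite{CM}. Throughout, $N\geq 3$,
$h_1=h=2N-2$, $h_2=2$, $\ii=\sqrt{-1}$, and $\eta=e^{2\pi\ii/h}$.

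\subsection{Vertex operators and the wave function}
Let $B=\CC[\bt]$ be the polynomial ring in the variables $t^a_m$, where
$a=1,2$ and $m$ is odd and positive. Subscripts of $t$ will always be
odd and positive. We grade $B$ by $\deg t^a_m=mh/h_a$. The homogeneous
components are finite dimensional, and homogeneous operators on $B$ or
$B\otimes B$ extend degree by degree to formal power series. Put
\[
\Gamma_a(z)=\exp\Big(\sum_m t^a_mz^m\Big)
\exp\Big(-2\sum_m\frac{z^{-m}}{m}\,\partial_{t^a_m}\Big)
=\sum_{k\in\ZZ}\gamma^a_k\,z^k .
\]
For $n\geq0$ let $\Omega_n=\Omega^1_n-\Omega^2_n$, where
\begin{equation}\label{Omega}
\Omega^a_n=\Res\frac{dz}{z}\,z^{nh_a}\,\Gamma_a(z)\otimes\Gamma_a(-z)
=\sum_{k+l=-nh_a}(-1)^l\,\gamma^a_k\otimes\gamma^a_l
\end{equation}
and $\Res$ is the coefficient of $dz/z$. Since $\gamma^a_k$ has degree
$kh/h_a$, the sum is finite on each vector of $B\otimes B$, and
$\Omega_n$ is homogeneous. The equations $\Omega_n(\tau\otimes\tau)=0$,
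$n\geq0$, form the $(h,2)$-reduction of the 2-component BKP hierarchy.

Write $x_a=t^a_1$, $\partial_a=\partial/\partial x_a$, and
$R=\CC[\![x_1,x_2]\!]$. For a series $F(\bt)$, let $F(x)$ be the result
of setting $t^a_m=0$ for $a=1,2$ and all $m>1$. The \emph{wave
function} of a series $\tau\in\CC[\![\bt]\!]$ with $\tau(0)\neq0$ is
the pair
\[
\Psi(x,z)=\big(\Psi^{(1)}(x,z_1),\ \ii\,\Psi^{(2)}(x,z_2)\big),\qquad
\Psi^{(a)}=\frac{(\Gamma_a(z_a)\tau)(x)}{\tau(x)} .
\]
If $O(z^k)$ denotes an element of $z^kR[\![z^{-1}]\!]$, then
\begin{equation}\label{W}
\Psi^{(a)}=W_a\,e^{x_az_a},\qquad
W_a=1-2\big(\partial_a\log\tau(x)\big)z_a^{-1}+O(z_a^{-2}).
\end{equation}
Pairs of operators, such as $\lambda:=(z_1^h,z_2^2)$, act on $\Psi$
componentwise.

\subsection{The Kac--Wakimoto hierarchy}\label{sec:KW}
Let $\lieg=so_{2N}(\CC)$. Its roots are $\pm v_i\pm v_j$ ($i\neq j$),
where $v_1,\dots,v_N$ is an orthonormal basis of a Cartan subalgebra.
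The Coxeter transformation
\[
v_1\mapsto v_2\mapsto\dots\mapsto v_{N-1}\mapsto-v_1,\qquad
v_N\mapsto-v_N
\]
lifts to an automorphism of $\lieg$ of order $h$. Let $\lieg_k$ be its
eigenspace with eigenvalue $\eta^{-k}$. The affine Lie algebra of type
$D_N^{(1)}$, in its principal form, is
\[
\widehat\lieg=\bigoplus_{k\in\ZZ}\lieg_k\,s^k\oplus\CC K\oplus\CC d .
\]
The \emph{modes} of $y\in\lieg$ are the elements $y_{(k)}=y_ks^k$,
where $y_k$ is the component of $y$ in $\lieg_k$.

The hierarchy is defined through the principal realization of the basic
representation (\cite{KKLW}; \cite{K}, Chapter 14). In this realization
$\widehat\lieg$ acts on $B$ with highest weight vector $1$. The central
element $K$ acts by a scalar and $d$ acts by minus the degree. The
modes of the Cartan subalgebra give the operators $t^a_m$ and
$\partial_{t^a_m}$. For a root vector $e_\alpha$, the series
$\sum_k(e_\alpha)_{(k)}\zeta^{-k}$ acts by a constant multiple of the
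vertex operator of $\alpha$. This is the normally ordered product of
the two operators assigned to the summands of $\alpha$ by the rule
\[
\pm v_j\mapsto\Gamma_1(\pm\eta^j\zeta)\quad(j<N),\qquad
\pm v_N\mapsto\Gamma_2(\pm\zeta^{N-1}).
\]
We will use this description only for the roots $\pm v_j\pm v_N$, whose
vertex operators need no normal ordering:
\begin{equation}\label{mixed}
\Gamma_1(\pm\eta^j\zeta)\,\Gamma_2(\pm\zeta^{N-1}),\qquad 1\leq j<N,
\end{equation}
with independent signs. The type $D$ formulas are written out in
\cite{W}, Section 3. Our variables are those of \cite{W} multiplied by
$\sqrt2$ for $a=1$ and by $\sqrt h$ for $a=2$.

Let $\Lambda$ be the highest weight of $B$. Let $\{u_i\}$ and $\{u^i\}$
be homogeneous bases of $\widehat\lieg$, dual with respect to the
normalized invariant form. The operator
\[
\Omega_{\rm KW}=\sum_i u_i\otimes u^i-(\Lambda|\Lambda)
\]
acts on $B\otimes B$ and preserves the degree. A \emph{tau-function of
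the Kac--Wakimoto hierarchy} is a series $\tau\in\CC[\![\bt]\!]$ such
that $\Omega_{\rm KW}(\tau\otimes\tau)=0$. As in \cite{CM}, we always
assume $\tau(0)\neq0$. The first half of our proof establishes the
following statement.

\begin{theorem}\label{t1}
Every tau-function of the Kac--Wakimoto hierarchy satisfies
$\Omega_n(\tau\otimes\tau)=0$ for all $n\geq0$.
\end{theorem}

\begin{remark}
Theorem \ref{t1} was stated by Liu, Wu and Zhang \cite{LWZ} and proved
in \cite{CM}, Corollary 1. That proof makes a fermionic Fock space into
a twisted module over a lattice vertex algebra, expresses
$\Omega_{\rm KW}$ quadratically through the operators $\Omega_n$,
$n\in\ZZ$, and concludes with a positive definite Hermitian form. It
also gives the converse of Theorem \ref{t1}. We need neither the
quadratic formula nor the converse. Instead we observe that $\Omega_n$
anticommutes with the diagonal action of the operators \eqref{mixed},
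and that the corresponding root vectors generate $\lieg$.

The idea of obtaining bilinear equations from an operator that
intertwines the action and kills the vacuum is classical. It belongs to
the Kyoto school \cite{DJKM}; see \cite{KvL,KL} for the fermionic
theory in type $D$. Lemma \ref{le:casimir} goes back to Peterson and
Kac \cite{PK}, and we include its short proof.
\end{remark}

\subsection{The string equation}
The first of the Virasoro constraints $L_k\tau=0$, $k\geq-1$, is the
\emph{string equation} $L_{-1}\tau=0$. Here
$L_{-1}=-\ii\,\partial_{t^1_1}+D^{(1)}+D^{(2)}$, with
\[
D^{(a)}=\frac1{4h_a}\sum_{j+k=h_a}jk\,t^a_jt^a_k
+\frac1{h_a}\sum_m(m+h_a)\,t^a_{m+h_a}\partial_{t^a_m}.
\]
Let $\ell_{-1}(z)=(\ell^{(1)}(z_1),\ell^{(2)}(z_2))$, where
\[
\ell^{(a)}(z)=-\ii\,\delta_{a,1}\,z-\frac12\,z^{-h_a}
+\frac1{h_a}\,z^{1-h_a}\partial_z .
\]
We can now formulate the main theorem.

\begin{theorem}\label{t2}
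Let $\tau$ be a tau-function of the Kac--Wakimoto hierarchy with
$L_{-1}\tau=0$. Then its wave function satisfies
\begin{align}
(\partial_1^h+\partial_2^2-\ii x_1)\Psi&=(z_1^h,z_2^2)\Psi,\label{e1}\\
\partial_1\Psi&=\ii\,\ell_{-1}(z)\Psi,\label{e2}\\
\partial_1\partial_2\Psi&=\tfrac{\ii}{2}\,x_2\Psi.\label{e3}
\end{align}
\end{theorem}

This contains Theorem 2 of \cite{CM}, which has the same conclusion but
assumes all the Virasoro constraints and the dilaton constraint. The
total descendant potential satisfies the string equation (see
\cite{G}), so the next statement characterizes it up to a constant
factor.

\begin{corollary}\label{c1}
Any two tau-functions of the Kac--Wakimoto hierarchy that satisfy the
string equation are proportional.
\end{corollary}

\begin{remark}
The redundancy of the dilaton constraint is due to Alexandrov and
Milanov (\cite{AM}, Theorem 1.1); see \cite{CW} for related results on
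Drinfeld--Sokolov hierarchies. Alexandrov and Milanov prove Corollary
\ref{c1} for the reduced BKP hierarchy by reconstructing a basis of the
corresponding point of the Grassmannian. For Theorem \ref{t1} they
refer to \cite{LWZ,CM}. Thus the statements above follow from \cite{CM}
and \cite{AM} together, and our contribution is the proof.
\end{remark}

\begin{remark}
Our derivation of \eqref{e2} follows \cite{CM}, as does the idea of
estimating $\partial_1^h\Psi$ by iterating \eqref{e2}. The
simplification in this half of the proof comes from Lemma
\ref{le:vanish}, a form of the standard argument that extracts linear
equations from a bilinear identity. It replaces the theory of the
Grassmannian, and it requires the constant term of only one of the two
components. In \cite{CM} both constant terms are computed, and the
second one is what calls for the constraint $L_0\tau=0$, the dilaton
equation and the genus expansion.
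\end{remark}

\section{From the Kac--Wakimoto hierarchy to the BKP equations}

This section contains the proof of Theorem \ref{t1}. We write
$\{P,Q\}=PQ+QP$, and $\widehat\lieg$ acts on $B\otimes B$ diagonally.

\subsection{An anticommutator}

\begin{lemma}\label{le:sub}
The kernel of $\Omega_n$ is a $\widehat\lieg$-submodule of $B\otimes B$.
\end{lemma}

\begin{proof}
Moving the derivatives to the right gives
\[
\Gamma_a(z)\Gamma_a(w)=\frac{1-w/z}{1+w/z}\,
{:}\Gamma_a(z)\Gamma_a(w){:}\,,
\]
where the fraction is expanded in $w/z$. The normally ordered product
is symmetric in $z,w$ and equals $1$ at $w=-z$. Hence
$\{\Gamma_a(z),\Gamma_a(w)\}=2\sum_{k\in\ZZ}(-w/z)^k$, that is,
$\{\gamma^a_k,\Gamma_a(w)\}=2(-w)^{-k}$. Since $h_a$ is even,
\eqref{Omega} yields
\begin{align*}
\{\Omega^a_n,\Gamma_a(w)\otimes1\}&=2w^{nh_a}\,1\otimes\Gamma_a(w),\\
\{\Omega^a_n,1\otimes\Gamma_a(w)\}&=2w^{nh_a}\,\Gamma_a(w)\otimes1 .
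\end{align*}
Operators in the variables $t^1_m$ commute with operators in the
variables $t^2_m$. So for $X=\Gamma_1(z_1)\Gamma_2(z_2)$ we obtain
\begin{multline}\label{key}
\{\Omega_n,\,X\otimes1+1\otimes X\}\\
=2\,(z_1^{nh}-z_2^{2n})
\big(\Gamma_1(z_1)\otimes\Gamma_2(z_2)+\Gamma_2(z_2)\otimes\Gamma_1(z_1)\big).
\end{multline}
On a given vector, the powers of $z_1$ and $z_2$ in \eqref{key} are
bounded below. We may therefore substitute $z_1=\pm\eta^j\zeta$ and
$z_2=\pm\zeta^{N-1}$. Then $z_1^h=z_2^2$, and the right side vanishes.
By \eqref{mixed}, all modes of the root vectors $e_{\pm v_j\pm v_N}$
anticommute with $\Omega_n$, so they preserve its kernel.

The elements $y\in\lieg$ all of whose modes preserve $\ker\Omega_n$
form a Lie subalgebra, because
\[
[y,y']_{(k)}\equiv\sum_{j=1}^h\,[y_{(j)},y'_{(k-j)}]\pmod{\CC K}.
\]
This subalgebra contains the vectors $e_{\pm v_j\pm v_N}$. They generate
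$\lieg$, since each remaining root has the form
$(\pm v_i+v_N)+(\pm v_j-v_N)$. Thus every mode preserves
$\ker\Omega_n$. So do $K$ and $d$, because $K$ is a scalar and
$\Omega_n$ is homogeneous.
\end{proof}

\subsection{The kernel of the Casimir}
We use two general facts about affine Lie algebras. First, the Casimir
operator
\[
C=2\rho+\sum_i H_iH^i+2\sum_{\beta>0}\sum_i E^i_{-\beta}E^i_\beta
\]
acts on a highest weight module of highest weight $\mu$ by the scalar
$c(\mu)=(\mu|\mu+2\rho)$ (\cite{K}, Corollary 2.6). Here $\rho$ is the
Weyl vector, and the sums run over dual bases of the Cartan subalgebra
and of the opposite root spaces of $\widehat\lieg$. Second, a tensor
product of two integrable highest weight modules is a direct sum of
irreducible highest weight modules with dominant highest weights
(\cite{K}, Section 10.7).

\begin{lemma}\label{le:casimir}
The kernel of $\Omega_{\rm KW}$ on $B\otimes B$ is the
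$\widehat\lieg$-submodule generated by $1\otimes1$.
\end{lemma}

\begin{proof}
On $B\otimes B$ the Casimir operator acts by
\[
C\otimes1+1\otimes C+2\sum_iu_i\otimes u^i=c(2\Lambda)+2\Omega_{\rm KW}.
\]
So $2\Omega_{\rm KW}$ acts on an irreducible summand of highest weight
$\mu$ by $c(\mu)-c(2\Lambda)$. One summand is generated by $1\otimes1$
and has $\mu=2\Lambda$. For every other summand, $2\Lambda-\mu$ is a
nonempty sum of simple roots. Since $\Lambda$ and $\mu$ are dominant,
\[
c(2\Lambda)-c(\mu)=(2\Lambda-\mu\,|\,2\Lambda+\mu+2\rho)>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
The series $\Gamma_a(z)1$ is a power series in $z$ with constant term
$1$. Hence $\Omega^a_n(1\otimes1)=\delta_{n,0}\,1\otimes1$ and
$\Omega_n(1\otimes1)=0$ for $n\geq0$. Lemmas \ref{le:sub} and
\ref{le:casimir} now give $\ker\Omega_{\rm KW}\subset\ker\Omega_n$ in
$B\otimes B$. Apply this inclusion to each homogeneous component of
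$\tau\otimes\tau$. \qed

\section{The string equation and the wave function}

In this section we prove Theorem \ref{t2} and deduce Corollary \ref{c1}.

\subsection{A commutation relation}

\begin{lemma}\label{le:comm}
We have $[L_{-1},\Gamma_a(z)]=\ell^{(a)}(z)\,\Gamma_a(z)$.
\end{lemma}

\begin{proof}
The term $-\ii\partial_{t^1_1}$ contributes
$-\ii\delta_{a,1}z\,\Gamma_a(z)$, and $D^{(b)}$ commutes with $\Gamma_a$
if $b\neq a$. Put $D=D^{(a)}$, $p=h_a$, $t_m=t^a_m$, and write
$\Gamma_a=E_+E_-$ for the two exponential factors. These factors act by
conjugation as the shifts $\partial_{t_m}\mapsto\partial_{t_m}+z^m$ and
$mt_m\mapsto mt_m-2z^{-m}$, so
\begin{align*}
E_+^{-1}DE_+&=D+\frac1p\sum_{m>p}mt_mz^{m-p},\\
E_-DE_-^{-1}&=D-\frac1p\sum_{m<p}mt_mz^{m-p}+\frac12z^{-p}
-\frac2p\sum_mz^{-m-p}\partial_{t_m}.
\end{align*}
Subtract the second line from the first, and multiply by $E_+$ on the
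left and by $E_-$ on the right. The result is
$[D,\Gamma_a]=(\frac1pz^{1-p}\partial_z-\frac12z^{-p})\Gamma_a$.
\end{proof}

\subsection{A vanishing criterion}
Let $\Psi$ be the wave function of a tau-function of the Kac--Wakimoto
hierarchy.

\begin{lemma}\label{le:vanish}
Let $(w_1,w_2)=(P+\kappa\lambda)\Psi$, where
$P\in R[\partial_1,\partial_2]$ and $\kappa\in\CC$. If
\[
w_1=O(z_1^{-1})\,e^{x_1z_1}\qquad\text{and}\qquad w_2=O(1)\,e^{x_2z_2},
\]
then $w_1=w_2=0$.
\end{lemma}

\begin{proof}
Put $\langle f,g\rangle=\sum_a\Res\frac{dz_a}{z_a}f_a(z_a)g_a(-z_a)$.
Restrict the equations of Theorem \ref{t1} to two copies $x',x''$ of the
spatial variables and divide by $\tau(x')\tau(x'')$. This gives
\[
\langle\lambda^n\Psi(x',z),\Psi(x'',z)\rangle=0,\qquad n=0,1.
\]
Applying differential operators in $x'$ and in $x''$ and then setting
$x'=x''=x$, we find that $w=(w_1,w_2)$ satisfies
$\langle w,\partial_a^k\Psi\rangle=0$ for $a=1,2$ and all $k\geq0$.

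Suppose that $w\neq0$. Then for some $k\geq0$ we have
\[
w_a=\big(c_az_a^{-k}+O(z_a^{-k-1})\big)e^{x_az_a},\qquad a=1,2,
\]
with $c_1,c_2\in R$ not both zero. The exponentials cancel in the
pairing. If $k=0$, then $c_1=0$ by hypothesis, and
$\langle w,\Psi\rangle=c_1+\ii c_2$ by \eqref{W}. If $k>0$, then
\eqref{W} gives $\langle w,\partial_1^k\Psi\rangle=(-1)^kc_1$ and
$\langle w,\partial_2^k\Psi\rangle=(-1)^k\ii c_2$. In both cases
$c_1=c_2=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
\emph{Equation \eqref{e2}.} Since $h\geq4$, every term of
$D^{(1)}+D^{(2)}$ other than $x_2^2/8$ has a left factor $t^a_m$ with
$m>1$. Hence, for any series $F$,
\[
(L_{-1}F)(x)=\big(-\ii\partial_1+\tfrac18x_2^2\big)F(x).
\]
For $F=\tau$ this says that
\begin{equation}\label{logtau}
\partial_1\log\tau(x)=-\tfrac{\ii}{8}x_2^2 .
\end{equation}
For $F=\Gamma_a(z_a)\tau$ we have $L_{-1}F=\ell^{(a)}F$ by Lemma
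\ref{le:comm} and the string equation. Therefore
\[
\tau(x)\,\ell^{(a)}\Psi^{(a)}
=\big(-\ii\partial_1+\tfrac18x_2^2\big)\big(\tau(x)\Psi^{(a)}\big)
=-\ii\,\tau(x)\,\partial_1\Psi^{(a)},
\]
which is \eqref{e2}.

\smallskip
\emph{Equation \eqref{e3}.} By \eqref{W} and \eqref{logtau}, we have
$W_1=1+\frac{\ii}{4}x_2^2z_1^{-1}+O(z_1^{-2})$ and $W_2=1+O(z_2^{-1})$.
It follows that
\begin{align*}
\big((z_1+\partial_1)\partial_2-\tfrac{\ii}{2}x_2\big)W_1&=O(z_1^{-1}),\\
\big(\partial_1(z_2+\partial_2)-\tfrac{\ii}{2}x_2\big)W_2&=O(1).
\end{align*}
So Lemma \ref{le:vanish} applies to
$(\partial_1\partial_2-\frac{\ii}{2}x_2)\Psi$ and gives \eqref{e3}.

\smallskip
\emph{Equation \eqref{e1}.} The operator $\ell^{(1)}$ commutes with
$\partial_1$. Iterating \eqref{e2}, we get
$\partial_1^h\Psi^{(1)}=(\ii\ell^{(1)})^h\Psi^{(1)}=e^{x_1z_1}A^hW_1$,
where
\begin{equation}\label{A}
A=e^{-x_1z_1}\circ\ii\ell^{(1)}\circ e^{x_1z_1}
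=z_1+\frac{\ii x_1}{h}z_1^{1-h}
+\ii z_1^{-h}\Big(\frac1hz_1\partial_{z_1}-\frac12\Big).
\end{equation}
The three summands have degrees $1$, $1-h$, and $-h$ in $z_1$. In the
expansion of $A^h$, the only products of nonnegative degree are $z_1^h$
and the $h$ products of the second summand with $h-1$ copies of the
first. Hence $A^hW_1=(z_1^h+\ii x_1)W_1+O(z_1^{-1})$. As
$\partial_2W_a=O(z_a^{-1})$, we conclude that
\begin{align*}
\big(A^h+\partial_2^2-\ii x_1-z_1^h\big)W_1&=O(z_1^{-1}),\\
\big(\partial_1^h+(z_2+\partial_2)^2-\ii x_1-z_2^2\big)W_2&=O(1).
\end{align*}
So Lemma \ref{le:vanish} applies to
$(\partial_1^h+\partial_2^2-\ii x_1-\lambda)\Psi$ and gives \eqref{e1}.
\qed

\subsection{Proof of Corollary \ref{c1}}
A tau-function of the 2-component BKP hierarchy is determined by
$\Psi(x,z)$ up to a constant factor (\cite{Shi}, Section 3.1). This fact
was not used above. By Theorems \ref{t1} and \ref{t2}, it remains to show
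that two wave functions satisfying \eqref{e1}--\eqref{e3} are equal.
Suppose that their $a$-th components differ. With $z=z_a$, the
difference has the form $We^{x_az}$, where
\[
W=cz^{-k}+O(z^{-k-1}),\qquad k\geq1,\quad 0\neq c\in R,
\]
and it solves the $a$-th component of the same linear system.

Let $a=1$. Equation \eqref{e3} reads
$(z+\partial_1)\partial_2W=\frac{\ii}{2}x_2W$. It gives $\partial_2c=0$
and $\partial_2W=\frac{\ii}{2}x_2cz^{-k-1}+O(z^{-k-2})$. Equations
\eqref{e1} and \eqref{e2} give $(A^h-z^h-\ii x_1+\partial_2^2)W=0$. The
part of $A^h$ of degree $-1$ consists of the $h$ products of the third
summand of \eqref{A} with $h-1$ copies of the first. So the coefficient
of $z^{-k-1}$ in the last equation is
\[
0=\ii\sum_{j=0}^{h-1}\Big(\frac{j-k}{h}-\frac12\Big)c+\frac{\ii}{2}c
=-\ii kc .
\]

Let $a=2$. The coefficient of $z^{1-k}$ in \eqref{e1} gives
$\partial_2c=0$. Equation \eqref{e2} reads
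$\partial_1W=\frac{\ii}{2z}(x_2+\partial_z-z^{-1})W$. Substituting this
into \eqref{e3}, we get
\[
(1+z^{-1}\partial_2)(x_2+\partial_z-z^{-1})W-x_2W=0 .
\]
The coefficient of $z^{-k-1}$ is $0=-(k+1)c+\partial_2(x_2c)=-kc$.

In both cases $kc=0$, a contradiction. \qed

\end{document}
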